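# Sharp analyticity domains and Borel summation for strongly dissipative forced equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the response solution of $\varepsilon\ddot x+\dot x+\varepsilon g(x)=\varepsilon f(\omega t)$. We show that it is holomorphic in $\varepsilon$ in a punctured disc, outside infinitely thin cusps around two smooth curves, and that generically it has no bounded continuation across either curve. The known order of tangency of the domain to the imaginary axis was $17/8$. The sharp order is $4$, and it is $6$ for the varactor equation. For almost every $\omega\in\mathbb R^2$ we recover the solution from its perturbation series by Borel summation along a subsequence of partial sums. We also determine the frequencies for which classical Borel summation works, and answer an existence question of Gentile and Vaia.

## 1. Setting and previous results

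Consider
$$\varepsilon\ddot x+\dot x+\varepsilon g(x)=\varepsilon f(\omega t),\tag{1}$$
where $f:\mathbb T^d\to\mathbb R$ and $g$ are real-analytic and $\omega\in\mathbb R^d$ has rationally independent components. Let $\langle\cdot\rangle$ be the mean on $\mathbb T^d$, and suppose $g(c_0)=\langle f\rangle$. Write
$$g(c_0+u)=\langle f\rangle+au+G(u),\qquad G(u)=\sum_{k\ge2}g_ku^k,$$
and put $\varphi=f-\langle f\rangle$, $D=\omega\cdot\partial_\psi$, $\gamma=1/\varepsilon$. A *response solution* is $x=c_0+u(\omega t)$, where
$$D^2u+\gamma Du+au+G(u)=\varphi .\tag{2}$$
The case $g(x)=x^2$ is the *varactor equation*. With $|\nu|=\sum|\nu_i|$, put
$$\Omega_K=\max\Big\{K,\ \max_{0<|\nu|\le K}|\omega\cdot\nu|^{-1}\Big\}.$$
Except in Theorem D, we assume
$$a\ne0,\qquad \log\Omega_K=o(K).\tag{H}$$
This arithmetic condition is weaker than the Diophantine and Bryuno conditions.

The best previous results that I know are the following.

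* **Analyticity.** Gentile, Bartuccelli and Deane [1, Theorem 3] proved, for Diophantine $\omega$, analyticity in a domain quadratically tangent to the imaginary axis. Calleja, Celletti and de la Llave [3] obtained parabolic domains under (H). Corsi, Feola and Gentile [4] reached a boundary $|\operatorname{Re}\varepsilon|\asymp|\operatorname{Im}\varepsilon|^{2+1/8}$, and noted that their exponent is not optimal.
* **Summation.** The perturbation series is Borel summable for $d=1$ [1, Theorem 2], and for $d=2$ with frequency ratio of constant type [2], a set of measure zero. For general Diophantine exponent $\tau$, [1] gives remainder bounds $n!^{2\tau}$ but no summability. Divergence is conjectured in [1, §4].
* **Real $\varepsilon$.** If $a\neq0$, no arithmetic condition is needed for existence [7, 8]. Degenerate zeros of odd order were treated under arithmetic conditions, or for trigonometric polynomials $f$, in [5, 6]. Gentile and Vaia [9] treated all $\omega\in\mathbb R^2$, with $\varepsilon$ in a set that may have holes. They asked whether the holes and the restriction $d=2$ can be removed.

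## 2. New results

Let $\mathcal A_\xi$ be the Banach algebra with norm $\|v\|_\xi=\sum|\hat v(\nu)|e^{\xi|\nu|}$. Fix $0<\eta<\xi$ with $\varphi\in\mathcal A_\xi$, and put
$$\mathcal A=\mathcal A_\eta,\quad\|\cdot\|=\|\cdot\|_\eta,\quad\sigma=\frac{\xi-\eta}3,\quad M_n=\sum_{K\ge1}\Omega_K^ne^{-\sigma K}<\infty .$$
The operator $D^{-1}$ inverts $D$ on functions of mean zero and kills constants. Put $h=D^{-1}\varphi$. The letters $c,C$ denote positive constants independent of $\varepsilon,K,n$.

The perturbation series $\tilde u=\sum_{n\ge1}u^{(n)}\varepsilon^n$ is defined by
$$Du^{(1)}=\varphi,\qquad Du^{(n+1)}=-D^2u^{(n)}-au^{(n)}-[G(\tilde u)]_n,\tag{3}$$
where $[\cdot]_n$ is the coefficient of $\varepsilon^n$. Taking the mean in (3) fixes $\langle u^{(n)}\rangle$, so the series is unique. Define a second formal series $\tilde p$, and real numbers $\lambda_n$, by
$$\tilde p=\varepsilon\big(a+G'(\tilde u)+\tilde p^2-D\tilde p\big),\qquad\langle\tilde p\rangle=\sum_{n\ge1}\lambda_n\varepsilon^n.\tag{4}$$
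Let $m$ be the least **even** index with $\lambda_m\ne0$, and let $m=\infty$ if there is none. We shall compute
$$\lambda_1=a,\qquad\lambda_2=0,\qquad\lambda_4=\Big(4g_4-\frac{2g_2g_3}a\Big)\langle h^3\rangle,\tag{5}$$
$$\lambda_4=0,\qquad\lambda_6=-4\langle h^3\rangle/a\qquad\text{if }g(x)=x^2.\tag{6}$$
A quantity is *flat* in $\rho$ if it is $O(|\rho|^n)$ for every $n$ as $\rho\to0$.

**Theorem A (the domain).** There are $r>0$, smooth real functions $S,F$, and a continuous positive flat function $w$, with the following property. On
$$\mathcal D=\big\{0<|\varepsilon|<r:\ |\operatorname{Re}\varepsilon-S(\operatorname{Im}\varepsilon)|>w(|\varepsilon|),\ \ |\operatorname{Re}\varepsilon-F(\operatorname{Im}\varepsilon)|>w(|\varepsilon|)\big\}$$
equation (2) has a holomorphic solution $u:\mathcal D\to\mathcal A$, real for real $\varepsilon$, and
$$\Big\|u(\varepsilon)-\sum_{k<n}u^{(k)}\varepsilon^k\Big\|\le C^{n+1}M_n|\varepsilon|^n\qquad(\varepsilon\in\mathcal D,\ n\ge1).\tag{7}$$
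If $m=\infty$, then $S$ and $F$ are flat. Otherwise, as $y\to0$,
$$S(y)\sim-\frac{\lambda_m}a(iy)^m,\qquad F(y)\sim-\lambda_m(iy)^{m+2}.\tag{8}$$
If $\Omega_K=O(K^\tau)$, then $w(\rho)\le C\exp(-c\rho^{-1/\tau})$ and $M_n\le C^{n+1}n!^\tau$.

We call $\operatorname{Re}\varepsilon=S(\operatorname{Im}\varepsilon)$ the *slow curve* and $\operatorname{Re}\varepsilon=F(\operatorname{Im}\varepsilon)$ the *fast curve*. Let $X$ be the space of real functions of mean zero in $\mathcal A_\xi$. Write $\Delta(z,\varrho)$ for an open disc.

**Theorem B (both curves are barriers).** Fix $g,c_0,\omega$, with $d\ge2$. There is a residual set $\mathcal R\subset X$ with the following property. Let $\varphi\in\mathcal R$ have $m<\infty$, and let $N\ge m+3$. Let $\varepsilon_0\ne0$ be any sufficiently small point of either curve, and put $\varrho=|\varepsilon_0|^N$. Then the discs $\Delta_\pm=\Delta(\varepsilon_0\pm\varrho/2,\varrho/4)$ lie in $\mathcal D$, and neither restriction $u|_{\Delta_\pm}$ extends to a holomorphic map $\Delta(\varepsilon_0,\varrho)\to\mathcal A$ bounded by $|\varepsilon_0|^{-N}$.

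**Corollary.** For small $\varepsilon\ne0$, the response solution is bounded and holomorphic in
$$|\operatorname{Re}\varepsilon|>B|\operatorname{Im}\varepsilon|^4\quad\text{for every }B>|\lambda_4/a|.$$
For the varactor equation the same holds in
$$|\operatorname{Re}\varepsilon|>B|\operatorname{Im}\varepsilon|^6\quad\text{for every }B>|\langle h^3\rangle|/\langle f\rangle .$$
Let $d\ge2$, and in the first case assume $2ag_4\ne g_2g_3$. Then, for a residual set of $\varphi$, the threshold is positive and the assertion fails for every positive $B$ below it.

Call $\tilde u$ *Gevrey-$\tau$* if $\|u^{(n)}\|_\infty\le C^{n+1}n!^\tau$. Borel summability is understood uniformly in $\psi$.

**Theorem C (summation).**

(a) There are $R>0$ and $\mathfrak B\in C^\infty([0,\infty),\mathcal A)$ such that, with $u^{(0)}=0$,
$$\mathfrak B^{(n)}(0)=u^{(n)},\qquad\|\mathfrak B^{(n)}(\zeta)\|\le C^{n+1}M_{n+1}e^{R\zeta},\tag{9}$$
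$$u(\varepsilon)=\frac1\varepsilon\int_0^\infty e^{-\zeta/\varepsilon}\,\mathfrak B(\zeta)\,d\zeta\qquad(\operatorname{Re}\varepsilon^{-1}>R).\tag{10}$$

(b) For almost every $\omega\in\mathbb R^2$ there are integers $N_j\to\infty$, depending only on $\omega$, with the following property. For some $\zeta_*>0$ and every $\zeta_0\ge0$, the Taylor polynomials of $\mathfrak B$ at $\zeta_0$ of degrees $N_j$ converge to $\mathfrak B$, with all derivatives, on $[\zeta_0,\zeta_0+\zeta_*]$.

(c) Suppose $|\hat\varphi(\nu)|\ge e^{-\xi'|\nu|}$ for some $\xi'$ and all $\nu\ne0$. Replace $\varphi$ by $\mu\varphi$, and fix $\tau\ge0$. For almost every $\mu\in\mathbb R$:

* $\tilde u$ is Gevrey-$\tau$ if and only if $\Omega_K=O(K^\tau)$. In particular, it diverges.
* $\tilde u$ is classically Borel summable if and only if $d=1$, or $d=2$ and the frequency ratio has constant type.
* If $d\ge3$, then $\mathfrak B$ lies in no quasi-analytic Denjoy–Carleman class.

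(d) For $d=1$, $g(x)=x^2$, $f=\alpha+\mu\sin\psi$ and $c_0=\sqrt\alpha>0$, the series diverges for almost every $\mu$.

By (b), Borel's procedure recovers the solution for almost every pair of frequencies. One sums $\sum u^{(n)}\zeta^n/n!$, continues along the positive axis by re-expansion, and applies (10). The only change is that each series is summed along the partial sums of degrees $N_j$. By (c), some such change is necessary.

**Theorem D (real $\varepsilon$, without (H)).** Let $d$ and the rationally independent vector $\omega$ be arbitrary. Let $c_0$ be a zero of any odd order of $g-\langle f\rangle$. For every small $\rho>0$ there is $\varepsilon_*>0$ such that, for all real $0<|\varepsilon|<\varepsilon_*$, equation (1) has exactly one real solution with $\sup_{\mathbb R}|x-c_0|\le\rho$. It is a response solution, and $u$ is real-analytic on $\mathbb T^d$.

This answers the question from [9]. In Theorem D, no uniformity in $\varepsilon$ is claimed for the width of the analyticity strip in $\psi$.

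**Methods and credit.** The main step is to solve truncations of (2) and of a Riccati equation on full discs in $\varepsilon$. This factorizes the linearized operator up to a flat error and locates its resonances. Several tools are classical:

* Riccati factorization and approximation on shrinking discs;
* Bernstein's Chebyshev-series argument for separate analyticity;
* Laplace inversion as in the Nevanlinna–Sokal theorem [11];
* upper and lower solutions.

The use of polynomial inequalities to transfer divergence from a linear problem to a nonlinear one follows Ilyashenko and Pérez-Marco; see [10].

## 3. Approximate solutions

Let $\Pi_K$ be the projection onto the modes $|\nu|\le K$, and put $\|\cdot\|_+=\|\cdot\|_{\eta+2\sigma}$. By (H), $\|h\|_+<\infty$. Also
$$\|(1-\Pi_{K-1})v\|\le e^{-2\sigma K}\|v\|_+.\tag{11}$$

**Lemma 1.** Let $b>0$ be small and put $r_K=b/\Omega_K$. For $K\ge1$ there are holomorphic maps $u_K,p_K:\Delta(0,r_K)\to\Pi_K\mathcal A$ such that, on this disc and with $u_0=p_0=0$,
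$$\|u_K\|_++\|p_K\|_+\le C|\varepsilon|,\qquad\|u_K-u_{K-1}\|+\|p_K-p_{K-1}\|\le Ce^{-2\sigma K}.\tag{12}$$
The errors
$$e_K=D^2u_K+\gamma Du_K+au_K+G(u_K)-\varphi,\qquad e'_K=(D+\gamma)p_K-p_K^2-a-G'(u_K)$$
are annihilated by $\Pi_K$ and satisfy $\|e_K\|+\|e_K'\|\le Ce^{-2\sigma K}$.

*Proof.* Write $s=\omega\cdot\nu$. Let $A_\varepsilon$ and $B_\varepsilon$ be the Fourier multipliers with symbols
$$\frac{\varepsilon}{is+\varepsilon(a-s^2)}\qquad\text{and}\qquad\frac\varepsilon{1+i\varepsilon s}.$$
The first symbol is $1/a$ at $\nu=0$. If $0<|\nu|\le K$ and $|\varepsilon|<r_K$, then $|\varepsilon/s|\le b$ and $|\varepsilon s|\le Cb$. So, for small $b$, the symbols are bounded by $2|\varepsilon/s|$ and $2|\varepsilon|$. In both norms, therefore, $A_\varepsilon\Pi_K$ has operator norm at most $C$ and $B_\varepsilon\Pi_K$ at most $2|\varepsilon|$. Moreover $\|A_\varepsilon\Pi_K\varphi\|_+\le2|\varepsilon|\|h\|_+$.

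Solve successively
$$u=A_\varepsilon\Pi_K(\varphi-G(u)),\qquad p=B_\varepsilon\Pi_K(a+G'(u)+p^2)$$
in the $\|\cdot\|_+$-balls of radii $4\|h\|_+|\varepsilon|$ and $4(|a|+1)|\varepsilon|$. Since $G(u)=O(u^2)$ and $|\varepsilon|\le b$, these maps preserve the balls and have Lipschitz constants $O(b)$ in both norms. Iteration from $0$ gives holomorphic solutions $u_K,p_K$.

By (11), the pair $(u_{K-1},p_{K-1})$ solves the same fixed-point equations up to $O(e^{-2\sigma K})$ in $\|\cdot\|$. Contraction gives (12). Finally,
$$e_K=(1-\Pi_K)(G(u_K)-\varphi),\qquad e_K'=-(1-\Pi_K)(p_K^2+G'(u_K)),$$
and (11) applies again. ∎

**Lemma 2.** For $|\varepsilon|<r_K$, $z\in\mathbb C$ and $j\in\{1,-1,-2\}$,
$$\|(D+z+jp_K)^{-1}\|_{\mathcal A\to\mathcal A}\le\frac C{|\operatorname{Re}(z+j\langle p_K\rangle)|}$$
whenever the denominator is nonzero.

*Proof.* The function $H=D^{-1}p_K$ satisfies $\|H\|\le C\Omega_K|\varepsilon|\le Cb$, and
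$$D+z+jp_K=e^{-jH}\big(D+z+j\langle p_K\rangle\big)e^{jH}.$$
The middle factor is a multiplier, and the symbol of $D$ is imaginary. ∎

**Gluing.** Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
$$U(\varepsilon)=\sum_{K\ge1}\chi(|\varepsilon|/r_K)(u_K-u_{K-1}),\qquad\Lambda(\varepsilon)=\sum_{K\ge1}\chi(|\varepsilon|/r_K)\langle p_K-p_{K-1}\rangle .$$
By Cauchy's estimates, the derivatives of order $n$ of the $K$-th terms are $O_n(\Omega_K^ne^{-2\sigma K})$. Thus $U$ and $\Lambda$ are $C^\infty$ in $(\operatorname{Re}\varepsilon,\operatorname{Im}\varepsilon)$.

For the same reason, the Taylor coefficients of $u_K$ and $p_K$ at $0$ converge in $\mathcal A$. The limits satisfy every Fourier component of (3) and (4), because $\Pi_Ke_K=\Pi_Ke'_K=0$. Hence the Taylor series of $U$ and $\Lambda$ at $0$ are $\tilde u$ and $\sum\lambda_n\varepsilon^n$.

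The $K$-th term of $U$ differs from its Taylor polynomial of degree $n-1$ by at most $Ce^{-2\sigma K}(4|\varepsilon|/r_K)^n$. For $|\varepsilon|\le r_K/4$ this is Cauchy's estimate for the tail. For $|\varepsilon|>r_K/4$, bound the term and the polynomial separately. Summing over $K$,
$$\Big\|U-\sum_{k<n}u^{(k)}\varepsilon^k\Big\|\le C(4|\varepsilon|/b)^nM_n.\tag{13}$$

For $\rho>0$ define the continuous positive functions
$$\delta(\rho)=\sum_{K\ge1}\big(1-\chi(\rho/r_K)\big)e^{-2\sigma K},\qquad w=\delta^{1/10}.$$
They are flat, because for every $n$
$$\delta(\rho)^{1/2}\le\sum_{r_K<4\rho}e^{-\sigma K}\le(4\rho/b)^nM_n.\tag{14}$$
If $\Omega_K=O(K^\tau)$, the middle sum involves only $K\ge c\rho^{-1/\tau}$, and $M_n\le C^n\sum K^{\tau n}e^{-\sigma K}$. This gives the last assertion of Theorem A.

Given a small $\varepsilon_0\ne0$, let $K=K(\varepsilon_0)$ be the largest index with $r_K>2|\varepsilon_0|$. Then $e^{-2\sigma(K+1)}\le\delta(|\varepsilon_0|)$. Lemma 1 therefore gives, for $0<|\varepsilon|<2|\varepsilon_0|$,
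$$\|U-u_K\|+|\Lambda-\langle p_K\rangle|+\|e_K\|+\|e'_K\|\le C\big(\delta(|\varepsilon|)+\delta(|\varepsilon_0|)\big).\tag{15}$$

## 4. Proof of Theorem A

### The curves

Put $\Theta=\varepsilon/(1-\varepsilon\Lambda)$, so that $\gamma-\Lambda=1/\Theta$. At the origin, $\Lambda=a\varepsilon+O(|\varepsilon|^2)$ and $\Theta=\varepsilon+O(|\varepsilon|^2)$. By the implicit function theorem, the sets $\operatorname{Re}\Lambda=0$ and $\operatorname{Re}\Theta=0$ are locally smooth graphs over the imaginary axis. These graphs define $S$ and $F$, respectively. Near $0$,
$$|\operatorname{Re}\Lambda|\ge c|\operatorname{Re}\varepsilon-S(\operatorname{Im}\varepsilon)|,\qquad|\operatorname{Re}(\gamma-\Lambda)|=\frac{|\operatorname{Re}\Theta|}{|\Theta|^2}\ge c|\operatorname{Re}\varepsilon-F(\operatorname{Im}\varepsilon)|.\tag{16}$$

Both Taylor series have real coefficients, so only their even terms contribute to the real parts at $\varepsilon=iy$. The first even terms are $\lambda_m\varepsilon^m$ and $\lambda_m\varepsilon^{m+2}$. This proves (8), and flatness when $m=\infty$.

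### The exact solution

Let $\mathcal B=\{v:v,Dv,D^2v\in\mathcal A\}$, with the graph norm, and put
$$L(\varepsilon,v)=D^2+\gamma D+a+G'(v):\ \mathcal B\to\mathcal A .$$
Fix $\varepsilon\in\mathcal D$, and write $K=K(\varepsilon)$ and $\delta=\delta(|\varepsilon|)$. Expanding the product shows that
$$L_0:=(D+\gamma-p_K)(D+p_K)=L(\varepsilon,u_K)+e_K'.$$
For small $r$, (15) and (16) bound both $|\operatorname{Re}\langle p_K\rangle|$ and $|\operatorname{Re}(\gamma-\langle p_K\rangle)|$ below by $c\delta^{1/10}$. By Lemma 2, $L_0$ is invertible and $\|L_0^{-1}\|_{\mathcal A\to\mathcal A}\le C\delta^{-1/5}$.

The function $u=u_K+v$ solves (2) exactly when
$$v=L_0^{-1}\Big(-e_K+e_K'v-\big[G(u_K+v)-G(u_K)-G'(u_K)v\big]\Big).$$
On the ball $\|v\|\le2\delta^{1/4}$, the right side has Lipschitz constant $O(\delta^{1/20})$. Its value at $0$ is $O(\delta^{4/5})$. So, for small $r$, there is a solution with
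$$\|u-U\|\le\delta^{1/2},\tag{17}$$
and it is the only solution within $\delta^{1/4}$ of $U$. For real $\varepsilon$, $U$ is real, and hence so is $u$.

A Neumann series around $L_0$ shows that $L(\varepsilon,u)$ is invertible. The holomorphic implicit function theorem gives a local holomorphic branch through $u(\varepsilon)$. By continuity of $U$ and $\delta$, and the uniqueness just proved, this branch is $u$. Finally, (13), (14) and (17) give (7).

### Proof of (5) and (6)

Write $u^{(n)}=\bar u_n+v_n$ with $\bar u_n=\langle u^{(n)}\rangle$. The operator $Q=D+aD^{-1}$ is antisymmetric for the pairing $\langle vv'\rangle$. From (3),
$$u^{(1)}=h,\qquad v_2=-Qh,\qquad\langle hu^{(2)}\rangle=0,\qquad a\bar u_3=-g_3\langle h^3\rangle .$$
From (4), the first coefficients of $\tilde p$ are $p^{(1)}=a$ and $p^{(2)}=2g_2h$. Also $\lambda_{n+1}=\langle[G'(\tilde u)+\tilde p^2]_n\rangle$ for $n\ge1$. Thus $\lambda_2=0$ and $\lambda_4=2g_2\bar u_3+4g_4\langle h^3\rangle$, which is (5).

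Now let $G(u)=u^2$. Then $\bar u_3=\lambda_4=0$, and
$$v_4=-Qv_3-2D^{-1}(hv_2)-2\bar u_2D^{-1}h.$$
With $h_1=D^{-1}h$, integration by parts gives
$$\langle hv_4\rangle+\langle v_2v_3\rangle=2\langle h_1hv_2\rangle=-\langle h_1D(h^2)\rangle-2a\langle h_1^2Dh_1\rangle=\langle h^3\rangle .$$
Hence $a\bar u_5=-2\langle h^3\rangle$. The coefficient $p^{(3)}=2u^{(2)}+a^2-2Dh$ is orthogonal to $p^{(2)}=2h$. Therefore
$$\lambda_6=2\bar u_5+2a\lambda_4+2\langle p^{(2)}p^{(3)}\rangle=-4\langle h^3\rangle/a.\qquad∎$$

## 5. Proof of Theorem B and the Corollary

We use the two-constants theorem in the following form. Given discs $\Delta_0\subset\Delta$ and a compact set $\mathcal K\subset\Delta$, there is $\theta\in(0,1)$ such that every bounded Banach-valued holomorphic $v$ satisfies
$$\sup_{\mathcal K}\|v\|\le\Big(\sup_{\Delta_0}\|v\|\Big)^\theta\Big(\sup_\Delta\|v\|\Big)^{1-\theta}.\tag{18}$$
The exponent is unchanged by translating or rescaling the configuration.

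Fix $\rho_0>0$, below the radius of convergence of $G$, such that $\|G'(v)\|<|a|$ for $\|v\|\le\rho_0$. Let $\Delta$ be a disc with $0\notin\overline\Delta$. Let $Z_\Delta$ be the set of pairs $(\varphi,v)$ where $\varphi\in X$, the map $v:\overline\Delta\to\mathcal A$ is continuous and holomorphic inside, $\sup\|v\|<\rho_0$, and:

1. $v(\varepsilon)$ solves (2) for all $\varepsilon\in\Delta$;
2. $L(\varepsilon,v(\varepsilon))$ is invertible for some $\varepsilon\in\Delta$;
3. for every holomorphic $v_1:\Delta\to\mathcal A$ uniformly close enough to $v$, there is $\varepsilon\in\Delta$ at which $L(\varepsilon,v_1(\varepsilon))$ has non-dense range.

We use the estimate $\|v\|_{\mathcal B}\le C_\Delta(\|v\|+\|(D^2+\gamma D)v\|)$, which is immediate from the symbols. It shows that $\mathcal A$-valued solutions of the Fourier components of (2) lie in $\mathcal B$. It also shows that solutions close in $\mathcal A$, with close parameters, are close in $\mathcal B$.

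**Lemma 3.** The projection of $Z_\Delta$ to $X$ is meagre.

*Proof.* The set $Z_\Delta$ is a separable metric space. It therefore suffices to show that each point $(\varphi_*,v_*)$ has a neighbourhood in $Z_\Delta$ with nowhere dense projection.

By property 2 and the implicit function theorem, there are a disc $\Delta_0\subset\Delta$, a complex neighbourhood $\mathcal N$ of $\varphi_*$, a number $\kappa>0$, and a bounded holomorphic map $Y:\Delta_0\times\mathcal N\to\mathcal A$ with the following property. For $(\varepsilon,\varphi)\in\Delta_0\times\mathcal N$, any solution within $\kappa$ of $v_*(\varepsilon)$ equals $Y(\varepsilon,\varphi)$. Decrease $\kappa$ so that $\sup\|v_*\|+\kappa<\rho_0$ and property 3 applies at distance at most $\kappa$.

Let $E$ be the set of $\varphi\in X\cap\mathcal N$ for which $Y(\cdot,\varphi)$ extends holomorphically to $\Delta$, at distance at most $\kappa$ from $v_*$. It contains the projection of a neighbourhood of $(\varphi_*,v_*)$. By (18), $E$ is closed in $X\cap\mathcal N$, and the extension depends continuously on $\varphi\in E$, locally uniformly in $\Delta$. It remains to show that $E$ has no interior.

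Suppose $\varphi$ is an interior point. Let $\phi\in X$ be a small trigonometric polynomial, and let $Y_t$ be the extension belonging to $\varphi+t\phi$, for $-1\le t\le1$. The Chebyshev coefficients
$$b_n(\varepsilon)=\int_0^\pi Y_{\cos\vartheta}(\varepsilon)\cos n\vartheta\,d\vartheta$$
are holomorphic and uniformly bounded on $\Delta$. On $\Delta_0$ they are $O(2^{-n})$, since there $Y_t$ is bounded and holomorphic for $|t|\le2$. By (18), they decay exponentially at every point of $\Delta$. Hence $t\mapsto Y_t(\varepsilon)$ is differentiable for every $\varepsilon\in\Delta$. Differentiating the Fourier components of (2) gives
$$L(\varepsilon,Y_0(\varepsilon))\,\partial_tY_t(\varepsilon)|_{t=0}=\phi .$$

So the range of $L(\varepsilon,Y_0(\varepsilon))$ contains all trigonometric polynomials of mean zero. It also contains the image of $1$, namely $a+G'(Y_0(\varepsilon))$, whose mean is nonzero. The range is thus dense for every $\varepsilon\in\Delta$, contradicting property 3. ∎

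Let $\mathcal R$ be the complement of the union of these projections over all discs with rational centre and radius. By Lemma 3 it is residual.

*Proof of Theorem B.* Here "flat" means flat in $|\varepsilon_0|$, uniformly on the disc in question. Fix $K=K(\varepsilon_0)$. The inclusions $\Delta_\pm\subset\mathcal D$ follow from (8), from $S'(0)=F'(0)=0$, and from the flatness of $w$.

Suppose an extension $v$ exists. By (15) and (17), $v-u_K$ is flat on one of the discs $\Delta_\pm$. By (18), it is flat on $\Delta(\varepsilon_0,3\varrho/4)$. Choose a rational disc with
$$\Delta(\varepsilon_0,2\varrho/3)\subset\Delta\subset\Delta(\varepsilon_0,3\varrho/4).$$
We show that $(\varphi,v)\in Z_\Delta$, contradicting $\varphi\in\mathcal R$. Property 1 holds by analytic continuation, and property 2 by Section 4.

For property 3, let $v_1$ be holomorphic on $\Delta$ and within $\delta(|\varepsilon_0|)$ of $v$. Then $v_1-u_K$ is flat.

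*Step 1: exact factorization.* At $\varepsilon_0$, the number $\operatorname{Re}\Lambda$ equals $0$ or $\operatorname{Re}\gamma$. In either case $|\operatorname{Re}(\gamma-2\Lambda)|=|\operatorname{Re}\gamma|$, which is at least $c|\varepsilon_0|^m$ by (8). On $\Delta$, both $\gamma$ and $\Lambda$ vary by $O(|\varepsilon_0|^{N-2})$. Since $N\ge m+3$,
$$|\operatorname{Re}\gamma|\ge c|\varepsilon_0|^m,\qquad|\operatorname{Re}(\gamma-2\langle p_K\rangle)|\ge c|\varepsilon_0|^m\qquad\text{on }\Delta.\tag{19}$$
Consider the equation
$$q=(D+\gamma-2p_K)^{-1}\big(q^2+G'(v_1)-G'(u_K)-e_K'\big).$$
By Lemma 2 the inverse has norm $O(|\varepsilon_0|^{-m})$, and the inhomogeneous term is flat. Contraction gives a flat holomorphic solution $q$. Then $p=p_K+q$ satisfies $(D+\gamma)p-p^2=a+G'(v_1)$, so
$$L(\varepsilon,v_1)=(D+\gamma-p)(D+p).$$
The function $\ell=\langle p\rangle$ is holomorphic on $\Delta$, and $\ell-\Lambda$ is flat. By (H), $H=D^{-1}p$ is analytic on $\mathbb T^d$.

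*Step 2: the slow curve.* If $\varepsilon_0$ is on the slow curve, then $\operatorname{Re}\Lambda$ has opposite signs at $\varepsilon_0\pm\varrho/2$, with modulus at least $c\varrho$. So $\operatorname{Re}\ell$ changes sign, and $\ell(\Delta)$ is an open set meeting the imaginary axis. Since $d\ge2$, the set $\omega\cdot\mathbb Z^d$ is dense in $\mathbb R$. Hence $\ell(\varepsilon)=i\omega\cdot\nu$ for some $\varepsilon\in\Delta$ and some $\nu$. By (19) we may define
$$z=e^{-H}(-D+\gamma-\ell)^{-1}e^{2H+i\nu\cdot\psi}\ne0 .$$
It satisfies $(-D+p)(-D+\gamma-p)z=0$.

*Step 3: the fast curve.* The same argument applied to $\gamma-\ell$ gives a point where $\gamma-\ell=i\omega\cdot\nu$. There $z=e^{-H+i\nu\cdot\psi}$ satisfies $(-D+\gamma-p)z=0$.

In both cases the nonzero functional $\phi\mapsto\langle z\phi\rangle$ annihilates the range of $L(\varepsilon,v_1(\varepsilon))$. This proves property 3. ∎

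*Proof of the Corollary.* Near $0$ the stated regions lie in $\mathcal D$, by (5), (6), (8) and the flatness of $w$. For the varactor equation we use $a^2=4\langle f\rangle$.

The cubic form $\langle h^3\rangle$ is nonzero for $h=\cos\psi_1+\cos2\psi_1$, hence on an open dense subset of $X$. Take $\varphi\in\mathcal R$ in this subset, and $B$ below the threshold. For small $\varepsilon_0$ on the slow curve, the region contains $\Delta(\varepsilon_0,|\varepsilon_0|^{m+3})$. The outer one of the discs $\Delta_\pm$ is joined to the real axis, within both the region and $\mathcal D$, by moving horizontally to $|\operatorname{Re}\varepsilon|=|\varepsilon_0|$ and then vertically. A bounded holomorphic continuation from the real axis would equal $u$ on that disc, contradicting Theorem B. ∎

## 6. Proof of Theorem C

**(a)** For large $R$, every $\gamma$ with $\operatorname{Re}\gamma\ge R$ has $1/\gamma\in\mathcal D$. Since $u=O(\varepsilon)$, the integral
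$$\mathfrak B(\zeta)=\frac1{2\pi i}\int_{\operatorname{Re}\gamma=R}e^{\gamma\zeta}\,u(1/\gamma)\,\frac{d\gamma}\gamma$$
converges absolutely. Fubini's theorem and Cauchy's formula give (10).

The same transform sends $\gamma^{-k}$ to $\zeta^k/k!$ for $k\ge1$. Subtracting these terms and differentiating,
$$\mathfrak B^{(n)}(\zeta)=u^{(n)}+\frac1{2\pi i}\int_{\operatorname{Re}\gamma=R}e^{\gamma\zeta}\gamma^{n-1}\Big(u(1/\gamma)-\sum_{k\le n}u^{(k)}\gamma^{-k}\Big)d\gamma .$$
By (7), the integrand is bounded by $C^{n+2}M_{n+1}e^{R\zeta}|\gamma|^{-2}$, which justifies the differentiation. Also $\|u^{(n)}\|\le C^{n+1}M_n$ by (7). At $\zeta=0$ the integral vanishes, by moving the contour to the right. This proves (9).

**(b)** Let $q_k$ be the continued-fraction denominators of $\omega_2/\omega_1$. By the Khinchin–Lévy theorem, $\log q_k=O(k)$ for almost every $\omega$. This is the only metric property we use. The standard best-approximation and growth estimates give
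$$\Omega_K\le Cq_{k+1}\quad(K<q_{k+1}),\qquad q_{k+j}\ge2^{(j-1)/2}q_k .$$
In particular, the arithmetic condition in (H) holds.

Choose $A>0$ with $\log q_k-Ak\to-\infty$. Every tail of this sequence has a largest term. So for infinitely many $k$ we have
$$q_{k+j}\le e^{Aj}q_k\qquad\text{for all }j\ge0 .$$
Take $n=q_k$ for such a $k$. Splitting into the ranges $K<q_k$ and $q_{k+j}\le K<q_{k+j+1}$ gives
$$M_n^{1/n}\le C\sup_K\Omega_Ke^{-\sigma K/(2n)}\le Cn\Big(1+\sup_{j\ge0}\exp\big(A(j+1)-\sigma2^{(j-3)/2}\big)\Big)\le C'n .$$

Let the $N_j$ be these numbers $q_k-2$. For $N=N_j$, (9) yields
$$\|\mathfrak B^{(N+1)}(\zeta)\|\le C_1^{N+1}(N+1)!\,e^{R\zeta}.$$
Put $\zeta_*=1/(2C_1)$. By Taylor's formula, the $l$-th derivative of the remainder on $[\zeta_0,\zeta_0+\zeta_*]$ is $O_{l,\zeta_0}(N^l2^{-N})$. This proves (b).

**A lower bound for (c) and (d).** With forcing $\mu\varphi$, recursion (3) shows that $u^{(n)}$ is a polynomial in $\mu$ of degree at most $n$. Let $\beta_n$ be the largest modulus of a coefficient of a monomial $\mu^ke^{i\nu\cdot\psi}$ in it. Let $P_n(\mu)$ be the Fourier coefficient of $u^{(n)}$ for that $\nu$.

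For $T\ge1$ and measurable $E\subset[-T,T]$ of positive measure, the inequalities of Bernstein and Remez give
$$3^{-n}\beta_n\le\max_{[-T,T]}|P_n|\le(8T/|E|)^n\sup_E|P_n| .$$
Hence the set of $\mu\in[-T,T]$ with $|P_n(\mu)|<\theta^n\beta_n$ has measure at most $24T\theta$. By Borel–Cantelli, for any fixed sequence $n_j$ and almost every $\mu$,
$$\|u^{(n_j)}\|_\infty^{1/n_j}\ge j^{-2}\beta_{n_j}^{1/n_j}\qquad\text{for all large }j.\tag{20}$$

**(c)** The part of $u^{(n)}$ linear in $\mu$ is $\mu(-Q)^{n-1}h$. So, for every $\nu\ne0$ and $s=\omega\cdot\nu$,
$$\beta_n\ge e^{-\xi'|\nu|}\,|s|^{-1}\,|s-a/s|^{n-1}.$$
If $d=1$, take $\nu=n$. If $d\ge2$, take $\nu$ minimizing $|s|$ over $0<|\nu|\le n$. The pigeonhole principle then gives $|s|\le Cn^{1-d}$. In both cases, for large $n$,
$$\beta_n^{1/n}\ge c\,\Omega_n,\qquad\Omega_n\ge cn^{d-1}.\tag{21}$$

If $\Omega_K=O(K^\tau)$, the series is Gevrey-$\tau$ by Theorem A. Otherwise choose $n_j\to\infty$ with $\Omega_{n_j}\ge j^3n_j^\tau$. By (20) and (21), the series is not Gevrey-$\tau$ for almost every $\mu$.

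Classical Borel summability requires Gevrey-1 bounds, and hence $\Omega_K=O(K)$. This holds exactly when $d=1$, or $d=2$ with ratio of constant type. Conversely, in those cases (9) extends $\mathfrak B$ holomorphically, with exponential growth, to a neighbourhood of fixed width of $[0,\infty)$. Then (10) is the classical Borel sum.

Finally let $d\ge3$, and let $L_n\ge\|u^{(n)}\|_\infty$ be a positive log-convex sequence. Apply (20) and (21) with $n_j=2^j$. Since $(L_n/L_0)^{1/n}$ is nondecreasing,
$$\sum_nL_n^{-1/n}\le C+C\sum_j2^j\,j^2\,4^{-j}<\infty .$$
By the Denjoy–Carleman theorem, the class defined by $L_n$ is not quasi-analytic.

**(d)** Here $a>0$. The coefficient of $\mu^k$ in $\tilde u$ contains only modes $|\nu|\le k$. It follows from (2) that the coefficient of $\mu^ke^{ik\psi}$ is the Taylor series of $(-1)^{k-1}(2i)^{-k}W_k(\varepsilon)$, where
$$d_1W_1=1,\qquad d_kW_k=\sum_{j=1}^{k-1}W_jW_{k-j},\qquad d_k=a-k^2\omega^2+\frac{ik\omega}\varepsilon .$$
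For large $k$, the function $d_k$ vanishes at $\varepsilon_k=ik\omega/(k^2\omega^2-a)$. At this point
$$d_j(\varepsilon_k)=(k-j)(j\omega^2+a/k)>0\qquad(1\le j<k).$$
Thus $W_j(\varepsilon_k)>0$ for $j<k$, and the rational function $W_k$ has a pole at $\varepsilon_k$. Since $\varepsilon_k\to0$, we get $\limsup\beta_n^{1/n}=\infty$. Apply (20) to a sequence with $\beta_{n_j}^{1/n_j}\ge j^3$. ∎

## 7. Proof of Theorem D

Put $\Gamma(v)=g(c_0+v)-\langle f\rangle$ and $I=[-\rho,\rho]$. The zero has odd order, so for small $\rho$ the derivative $\Gamma'$ has a fixed strict sign on $I\setminus\{0\}$. Choose a real $k\ne0$ with $0\le\Gamma'/k\le1$ on $I$.

The function $J(v)=v-\Gamma(v)/k$ is nondecreasing on $I$. Its modulus of continuity $\Psi$ is continuous and nondecreasing, and $\Psi(s)<s$ for $s>0$. Hence the iterates $\Psi^n(s)$ tend to $0$.

**A monotone operator.** For $\gamma^2>4|k|$ we have $D^2+\gamma D+k=(D+z_1)(D+z_2)$, with $z_1,z_2$ real and nonzero. The operator $P=k(D^2+\gamma D+k)^{-1}$ is then an average:
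$$Pv(\psi)=\int_0^\infty\!\!\int_0^\infty e^{-s_1-s_2}\,v\big(\psi-\omega(s_1/z_1+s_2/z_2)\big)\,ds_1\,ds_2 .$$
Equation (2) is equivalent to $u=Tu$, where $Tu=P(J(u)+\varphi/k)$. On $I$-valued functions, $T$ preserves order and
$$\|Tu-Tv\|_\infty\le\Psi(\|u-v\|_\infty).\tag{22}$$
The same formulas hold for bounded functions of $t\in\mathbb R$, because the homogeneous linear equation has no nonzero bounded solution. So (22) proves uniqueness.

**Existence.** Let $\kappa>0$ be the minimum of $|\Gamma|$ on $\rho/4\le|v|\le\rho$. By rational independence, there is a real trigonometric polynomial $h_0$ with $\|Dh_0-\varphi\|_\infty<\kappa/2$. Put $u_\pm=\pm\rho/2+\varepsilon h_0$. Then
$$u_\pm-Tu_\pm=P\Big(\frac{\Gamma(u_\pm)+\varepsilon D^2h_0+Dh_0-\varphi}k\Big).$$
For all small $|\varepsilon|$, the right side has sign $\pm$. Thus $T^nu_-$ increases, $T^nu_+$ decreases, and $T^nu_-\le T^nu_+$. By (22), their difference tends to zero uniformly. The common limit is a continuous $I$-valued fixed point $u$ on $\mathbb T^d$.

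**Analyticity.** If $\varphi=0$, then $u=0$. Otherwise $u\not\equiv0$, so $0\le J'(u)\le1$, with $J'(u)<1$ on a nonempty open set. Every half-orbit of the linear flow is dense, and the average $P$ gives positive weight to every segment of some half-orbit. Therefore $P(J'(u))<1$ everywhere. By compactness, the derivative $v\mapsto P(J'(u)v)$ has norm less than $1$ on $C(\mathbb T^d,\mathbb C)$.

Apply the holomorphic implicit function theorem to
$$v=P\big(J(v)+\varphi(\cdot+\theta)/k\big).$$
It gives a solution $v_\theta$ that is holomorphic in $\theta\in\mathbb C^d$ near $0$. For real $\theta$, local uniqueness gives $v_\theta=u(\cdot+\theta)$. Hence $u$ is real-analytic. ∎

The uniqueness in Theorem D also shows that the solution in Theorem A is the one constructed in [1–4].
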